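# Divergent Distillable Entanglement at Every Temperature and in Every Dimension under Non-Abelian Strong Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

A thermal state restricted to the $SU(2)$ singlet sector is known to hold at least $\frac12\log_2N-O(1)$ distillable ebits when the system is a periodic, reflection-symmetric chain at high temperature. We remove these restrictions. For every bounded finite-range Hamiltonian with a compact simple symmetry group, in any dimension and at any positive temperature, we prove
$$E_{\rm D}\ge\frac\kappa2\log_2\!\big(ne^{-\Gamma/T}\big)-C$$
across every bipartition. Here $n$ is the size of the smaller part, $\kappa$ is the number of positive roots of the group, and $\Gamma$ and $C$ are independent of size and temperature. The coefficient and the form of the temperature dependence are optimal. No decay of correlations is assumed, so ordered and critical phases are included. For chains we prove a matching upper bound at every temperature: distillable entanglement, entanglement cost, entanglement of formation and logarithmic negativity all equal $\frac\kappa2\log_2n+O(1)$. When correlations decay, we also determine the constant term in the yield of the distillation protocol.

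## 1 Introduction

Ordinary thermal states carry little entanglement. They are separable at high temperature [1], and in a chain their Schmidt number stays bounded at every positive temperature [2]. Fixing a symmetry sector changes this. Abelian constraints generically keep some entanglement alive at high temperature [3], and the maximally mixed singlet state of a non-Abelian group has distillable entanglement that grows logarithmically with size [4–6].

Zeng [7] showed that this growth survives thermal weighting in periodic, reflection-symmetric $SU(2)$ chains above some temperature, and at all positive temperatures in a solvable chain of dimers. Mo, Altman and Garratt [8] then used a semiclassical theory and numerics to predict the same growth throughout paramagnetic phases, and faster growth in ferromagnets. To our knowledge, no proof covers general interacting systems at low temperature or in more than one dimension, and no matching upper bound is known for general chains coupled across the cut. We ask whether a local Hamiltonian can suppress the divergence at any positive temperature, and we show that it cannot.

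The entanglement comes from the irreducible representation carried by a subsystem, which the singlet constraint pairs with its dual on the other side. The task is to show that small representations are improbable. The proof in Ref. [7] uses a cluster expansion and needs the interaction across the cut to be bounded. We instead use only thermal balance and the finite speed of real-time propagation.

### 1.1 Main results and scope

Let $G$ be a compact, simply connected, simple Lie group with rank $r$, $\kappa$ positive roots and dimension $\nu=r+2\kappa$. For $SU(q)$, $\kappa=q(q-1)/2$. Each of the $N$ sites of a finite set $\Lambda\subset\mathbb Z^D$ carries the same nontrivial unitary representation $u$ on $\mathbb C^d$, which may be reducible. The Hamiltonian $H=\sum_Sh_S$ has $G$-invariant terms, with $h_S=0$ if $\operatorname{diam}S>R$ and $\sum_{S\ni x}\|h_S\|\le J$. With $P_0\neq0$ the singlet projector and $\beta=1/T$, set
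$$\rho=\frac{P_0e^{-\beta H}}{\operatorname{Tr}P_0e^{-\beta H}},\qquad \omega=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}}.$$
Partition $\Lambda$ into arbitrary sets $A$ and $B$ with $1\le n=|A|\le|B|$. Let $p_\lambda$ be the probability in $\rho$ that $A$ carries the irreducible representation $\lambda$, of dimension $d_\lambda$. The protocol yield is $Y=\sum_\lambda p_\lambda\log_2d_\lambda$.

**A bound for all temperatures and dimensions.** Our main result needs neither spatial symmetry nor any assumption on the phase.

> **Theorem 1 (Universal distillation).** There are constants $C$ and $\Gamma$, depending only on $G,u,D,R,J$, such that for all $0\le\beta<\infty$, with $n_\beta=ne^{-\Gamma\beta}$,
> $$E_{\rm D}(\rho)\ge Y\ge\frac\kappa2\log_2n_\beta-C.\tag{1}$$
> Moreover, for all $x>0$,
> $$\Pr\big(d_\lambda\le x\,n_\beta^{\kappa/2}\big)\le Cx^{2+r/\kappa}.\tag{2}$$

**Matching upper bound in chains.** In one dimension no protocol gains more than a constant. Write $E_{\rm C}$, $E_{\rm F}$ and $E_{\rm N}$ for entanglement cost, entanglement of formation and logarithmic negativity.

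> **Theorem 2 (Exact growth in chains).** Let $\Lambda$ be an interval, cut at one point into $A$ and $B$. For every $0\le\beta<\infty$, each of $Y,E_{\rm D},E_{\rm C},E_{\rm F},E_{\rm N}$ equals $\frac\kappa2\log_2n+O_\beta(1)$.

**The constant term.** Let $Q_S$ be a normalized generator of $G$ summed over $S$, and define the conditional charge variance
$$v=\omega(Q_A^2)-\omega(Q_AQ_\Lambda)^2/\omega(Q_\Lambda^2).$$

> **Theorem 3 (Asymptotic yield).** Fix $\beta$ and let $N\to\infty$ with $n/N$ bounded away from zero. Assume that $\omega$ clusters uniformly in the sense of Eq. (9), which holds for chains at every temperature and in every dimension at high temperature. Then $v\asymp N$ and
> $$Y=\frac\kappa2\log_2v+c_G+o(1),\tag{3}$$
> with $c_G$ given by Eq. (F.1). For $SU(2)$ and $Q=S^z$, $c_G=\frac12+\frac{1-\gamma/2}{\ln2}$, where $\gamma$ is Euler's constant.

Theorem 1 of Ref. [7] is the statement about $Y$ in Theorem 2, together with $E_{\rm D}\ge Y$, for $G=SU(2)$, small $\beta$, and a periodic chain cut at a center of reflection.

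## 2 Results

### 2.1 Subsystem rotations control the yield

We use the protocol of Refs. [4–7]. Decompose $\mathcal H_A=\bigoplus_\lambda V_\lambda\otimes M^A_\lambda$, and likewise for $B$. By Schur's lemma the singlet space is $\bigoplus_\lambda|\Phi_\lambda\rangle\otimes M_\lambda^A\otimes M^B_{\bar\lambda}$, where $|\Phi_\lambda\rangle$ is maximally entangled of rank $d_\lambda$. Measuring the labels locally and discarding the multiplicity spaces leaves $|\Phi_\lambda\rangle$ with probability $p_\lambda$. Hence $E_{\rm D}\ge Y$, and Eq. (2) is a guarantee for a single copy of $\rho$.

Write $U_S(g)=u(g)^{\otimes S}$. The reduced state on $A$ is invariant, so
$$f(g):=\operatorname{Tr}\rho\,U_A(g)=\sum_\lambda p_\lambda\frac{\chi_\lambda(g)}{d_\lambda}.$$
Orthogonality of characters and $|\chi_\lambda|\le d_\lambda$ give
$$p_\lambda\le d_\lambda^2\int_G|f(g)|\,dg.\tag{4}$$
Reference [7] applies this inversion to a decoupled half-chain. We apply it directly to the interacting, projected state.

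### 2.2 A thermal state is nearly orthogonal to its rotated copy

Let $\delta(g)^2=1-|\operatorname{Tr}u(g)|^2/d^2$. This vanishes exactly when $u(g)$ is a phase.

> **Proposition 4.** There are constants $\Gamma$ and $C_m$, depending only on $G,u,D,R,J$ (and $C_m$ on $m$), such that for all $m\ge1$, all $\beta\ge0$ and all $g\in G$,
> $$|f(g)|\le C_m\big(n_\beta\,\delta(g)^2\big)^{-m/2}.\tag{5}$$

The quantity $f(g)$ is the overlap of the vectors $\sqrt\rho$ and $U_A(g)\sqrt\rho$. Thermal balance provides quasi-local operators that annihilate the second vector. Averaging them over the system, we build an operator $\mathsf b$ for which both vectors are exact eigenvectors, with eigenvalues separated by $\delta(g)e^{-\Gamma\beta/2}$. Because $\mathsf b$ is an average of quasi-local terms, it commutes with its adjoint up to $O(1/n)$. This forces the two eigenvectors to be nearly orthogonal (Appendix A).

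The singlet constraint adds a difficulty: the operators must be invariant and must still detect a rotation of $A$. We obtain them by moving a few-site singlet so that it straddles the bipartition. Such singlets have positive density in every globally invariant state (Appendix B).

Equation (5) gives $\int|f|\le Cn_\beta^{-\nu/2}$. Theorem 1 then follows from Eq. (4) and a count of small representations (Appendix C).

### 2.3 Chains saturate the bound

In a chain, $e^{-\beta H}$ differs from the decoupled Gibbs operator by a dressing at the cut with superexponentially small tails. This dressing multiplies the sum of the Schmidt coefficients of any vector by at most a constant. In Appendix E we combine this fact with a lower bound on $\omega(P_0)$ to write
$$\rho=\sum_i|\phi_i\rangle\langle\phi_i|,\qquad\sum_i\|\phi_i\|_*^2\le C_\beta\,n^{\kappa/2},\tag{6}$$
where $\|\phi\|_*$ is the sum of the Schmidt coefficients of $\phi$. This one decomposition bounds all the measures in Theorem 2.

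### 2.4 Charge fluctuations fix the constant

Under clustering, the charge of $A$ in the singlet state is asymptotically Gaussian with variance $v$ (Appendix D). The dimension $d_\lambda$ is a homogeneous function of degree $\kappa$ of this charge, which gives Eq. (3) (Appendix F).

As a check, take the chain of Ref. [7], with $L$ dimers of gap $\Delta$ in each half, and put $y=e^{-\beta\Delta}$. Then $v=Ly/(1+3y)$, and Eq. (3) reproduces the expression found there:
$$Y=\frac12\log_2\frac{2Ly}{1+3y}+\frac{1-\gamma/2}{\ln2}+o(1).\tag{7}$$

### 2.5 The bound is optimal and limits the activation temperature

For $H=0$ the geometry is irrelevant, so Theorem 2 applies to every bipartition. The coefficient $\kappa/2$ in Eq. (1) therefore cannot be raised in any dimension. For the dimer chain $E_{\rm D}=Y$ [7], and Eq. (7) forces $\Gamma\ge\Delta$. The loss linear in $\beta$ is thus unavoidable.

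Equation (1) also shows that any fixed number of ebits is distillable once $T\ge\Gamma/[\ln n-O(1)]$. The onset scale $1/\ln n$ of the dimer chain is therefore, up to a constant factor, the highest that a local model can have.

## 3 Discussion

At positive temperature, the logarithmic entanglement of a non-Abelian singlet ensemble follows from locality alone. Disorder, frustration and phase transitions cannot remove it. Theorems 2 and 3 prove the paramagnetic scaling predicted in Ref. [8] for chains at all temperatures, and for the yield at high temperature in any dimension. The coefficient $\kappa/2=(\nu-r)/4$ also appears in the analysis of chaotic eigenstates by Jindal and Hosur [9].

Several earlier ideas enter the proof. Operators that annihilate a purified Gibbs state are familiar from thermofield-double Hamiltonians [10], and their frequency-filtered versions from Gibbs samplers [11, 12]. Ji and Wang [13] used filtered observables and a temperature-independent frequency cutoff to bound thermal variances from below, with a loss $e^{-O(1+\beta)}$. Reference [14] shows, without a rate, that long Pauli strings have vanishing thermal expectation. Both results concern unconstrained Gibbs states, and a variance bound cannot exclude substantial weight on small representations. What is needed here is the decay in Eq. (5), at the scale $\delta\sim n^{-1/2}$ and inside a symmetry sector.

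We prove no upper bound on $E_{\rm D}$ for interacting systems with $D\ge2$, where the boundary can contribute and ferromagnets are predicted to give faster growth [8]. Theorem 3 fixes the constant for $Y$, while the constant for $E_{\rm D}$ remains open. As in earlier work, the symmetry must be exact and each party measures collectively.

## 4 Methods

### 4.1 Conventions

Fix an invariant inner product on the Lie algebra $\mathfrak g$, with orthonormal basis $\theta_a$. Write
$$u(e^\theta)=e^{iT(\theta)},\qquad Q_S(\theta)=\sum_{x\in S}T_x(\theta),\qquad \mathcal C_S=\sum_aQ_S(\theta_a)^2.$$
Since $\mathfrak g$ is simple, the map $T$ is injective with traceless values, and $\det u=1$.

Constants $C,c>0$ may change from line to line. They never depend on $\Lambda$, $A$ or the particular couplings. They are independent of $\beta$ in Appendices A–C and may depend on it afterwards. We use the standard inequalities $E_{\rm D}\le E_{\rm C}\le E_{\rm F}$ and $E_{\rm D}\le E_{\rm N}$ [15].

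### 4.2 Locality and clustering estimates

**Lieb–Robinson bound [16].** Let $X$ be supported on a set $\tau$ of bounded cardinality, and let $\tau_\ell$ be the $\ell$-neighborhood of $\tau$. Then $X(t)=e^{itH}Xe^{-itH}$ is within $C\|X\|e^{C|t|-c\ell}$ of its normalized partial trace onto $\tau_\ell$. Telescoping gives $X(t)=\sum_{\ell\ge0}X_\ell(t)$, with $X_\ell(t)$ supported on $\tau_\ell$ and
$$\sum_\ell(1+\ell)^p\|X_\ell(t)\|\le C_p(1+|t|)^{p+1}\|X\|.\tag{8}$$

**Clustering.** We say that $\omega$ clusters if, for every $p$,
$$|\omega(XX')-\omega(X)\omega(X')|\le C_p|S||S'|\operatorname{dist}(S,S')^{-p}\tag{9}$$
whenever $X$ and $X'$ are tensor products of one-site contractions on disjoint sets $S$ and $S'$. In any dimension this holds for $\beta$ below a threshold depending on $D,R,J$ [17].

In a chain at any temperature, normalized observables on two intervals at distance $\ell$ have covariance at most $Ce^{-c\sqrt\ell}$. This is uniform in their lengths and needs no translation invariance [18]. Factorizing over the maximal runs of $S$ and $S'$ gives Eq. (9).

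**Araki's estimate [19].** In a chain, let $H_A$ and $H_B$ collect the terms inside $A$ and $B$, and put $\eta=e^{-\beta H/2}e^{\beta(H_A+H_B)/2}$. Let $\eta_\ell$ be the same operator built from the terms within $\ell$ sites of the cut. Then
$$\|\eta-\eta_\ell\|\le C^{\ell+1}/\lfloor\ell/R\rfloor!\,.\tag{10}$$

### 4.3 Results on symmetric states and representations

**Finite de Finetti theorem [20].** The $k$-site marginal of a permutation-invariant state on $(\mathbb C^d)^{\otimes N}$ is within $4d^2k/N$, in trace norm, of a mixture of states $\sigma^{\otimes k}$.

**Kempf–Ness theorem [21].** If a nonzero vector in a unitary representation of $G$ has zero expectation for every generator, then its complexified orbit is closed. Consequently, some homogeneous invariant polynomial of positive degree does not vanish on it.

**Weyl and Kirillov formulas [22].** Identify $\mathfrak g$ with its dual and let $\lambda_0$ be half the sum of the positive roots. Let $\mathcal W$ be the continuous Ad-invariant function on $\mathfrak g$ that equals $\prod_{\alpha>0}\langle\alpha,\xi\rangle/\langle\alpha,\lambda_0\rangle$ for $\xi$ in the dominant chamber. Then
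$$d_\lambda=\mathcal W(\lambda+\lambda_0),\qquad\int_Ge^{i\langle\mathrm{Ad}_g(\lambda+\lambda_0),\theta\rangle}dg=j(\theta)\frac{\chi_\lambda(e^\theta)}{d_\lambda},\tag{11}$$
where $j(\theta)=1+O(|\theta|^2)$ does not depend on $\lambda$.

## References

1. A. Bakshi, A. Liu, A. Moitra and E. Tang, arXiv:2403.16850.
2. A. Bakshi, S. Choi and S. Pilatowsky-Cameo, arXiv:2602.13386.
3. A.-R. Negari, L. A. Lessa and S. Sahu, arXiv:2508.20166.
4. E. R. Livine and D. R. Terno, Phys. Rev. A **72**, 022307 (2005).
5. A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh and S. Sahu, PRX Quantum **5**, 040336 (2024).
6. Y. Li, F. Pollmann, N. Read and P. Sala, Phys. Rev. X **15**, 011068 (2025).
7. S. Zeng, *Thermal activation of divergent distillable entanglement under non-Abelian strong symmetry*, arXiv:2607.12710.
8. S. Mo, E. Altman and S. J. Garratt, *Thermal entanglement transitions from strong SU(2) symmetry*, arXiv:2610.00826.
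9. S. Jindal and P. Hosur, arXiv:2605.30798.
10. W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, JHEP **02**, 058 (2019).
11. C.-F. Chen, M. J. Kastoryano and A. Gilyén, arXiv:2311.09207.
12. Z. Ding, B. Li and L. Lin, arXiv:2404.05998.
13. Z. Ji and W. Wang, arXiv:2612.44463.
14. *Quantum many-body cat maps and the Second Law of Thermodynamics*, arXiv:2612.18063, Theorem 5.
15. R., P., M. and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009); G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).
16. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
17. M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X **4**, 031019 (2014), Theorem 2.
18. Y. Kimura and T. Kuwahara, arXiv:2403.11431, Theorem 1; T. Bergamaschi and C.-F. Chen, arXiv:2510.08533, Corollary I.2.
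19. H. Araki, Commun. Math. Phys. **14**, 120 (1969); A. Bluhm, Á. Capel and A. Pérez-Hernández, Quantum **6**, 650 (2022).
20. M. Christandl, R. König, G. Mitchison and R. Renner, Commun. Math. Phys. **273**, 473 (2007).
21. G. Kempf and L. Ness, Lecture Notes in Math. **732**, 233 (1979).
22. A. A. Kirillov, *Lectures on the Orbit Method* (AMS, 2004).
23. M. Larsen and A. Lubotzky, J. Eur. Math. Soc. **10**, 351 (2008).

---

# Supplemental Material

## A Decay of product unitaries in a thermal sector

Fix a constant $C_0$ and a number $n\ge1$. We call a random operator with finitely many values *spread* if its norm is at most $C_0$ and it is supported on a random set $\tau$ with $|\tau|\le C_0$ and $\Pr(x\in\tau)\le C_0/n$ for every site $x$.

**Lemma A.1.** Let $P\ne0$ be a projector commuting with $H$, and let $\sigma=Pe^{-\beta H}/\operatorname{Tr}Pe^{-\beta H}$. Let $U=\bigotimes_xu_x$ be a product unitary, let $0<\delta\le1$, and put $\partial X=(UXU^\dagger-X)/\delta$. Assume:

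- (a) every $u_x$ is within $C_0\delta$ of a phase in operator norm;
- (b) $O$ is a spread operator commuting with $P$;
- (c) $M=M^\dagger$ is the mean of a spread operator, $MP=0$, and $\mathbb E[(\partial O)^\dagger\partial O]+M\ge1/C_0$.

Then for every $m\ge1$,
$$|\operatorname{Tr}\sigma U|\le C_m\big(ne^{-\Gamma\beta}\delta^2\big)^{-m/2},$$
where $\Gamma$ and $C_m$ depend only on $C_0,D,R,J$, and $C_m$ also on $m$.

*Proof.* All constants below have this dependence.

**Step 1: two classes of operators.** Call $X$ *localized* at $\tau$ if $X=\sum_\ell X_\ell$, with $X_\ell$ supported on $\tau_\ell$ and $\sum_\ell(1+\ell)^p\|X_\ell\|\le C_p$ for all $p$. Sums, products, adjoints and conjugation by $U$ preserve this property. So does $\partial$, because (a) gives
$$\|\partial X_\ell\|\le2C_0|\tau_\ell|\,\|X_\ell\|\le C(1+\ell)^D\|X_\ell\|.\tag{A.1}$$

Call $X$ *intensive* if $X=\sum_{S\neq\emptyset}X_S$, with $X_S$ supported on $S$, and for all $p$
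$$\sum_S|S|^p\|X_S\|\le C_p,\qquad\max_x\sum_{S\ni x}|S|^p\|X_S\|\le C_p/n.\tag{A.2}$$
If $\tau$ is the random support of a spread operator, then $\Pr(x\in\tau_\ell)\le C(1+\ell)^D/n$. The mean of an operator localized at $\tau$ is therefore intensive.

If $X$ and $X'$ are intensive, so is $n[X,X']$. Only intersecting pairs $S,S'$ contribute, and for these $|S\cup S'|\le|S||S'|$. For fixed $S$, Eq. (A.2) gives
$$n\sum_{S':\,S'\cap S\ne\emptyset}|S'|^p\|X'_{S'}\|\le C_p|S|.$$
Summing over $S$ gives the first bound in Eq. (A.2) for $n[X,X']$. Summing over $S\ni x$, and adding the same estimate with $X$ and $X'$ exchanged, gives the second.

**Step 2: frequency filtering.** Choose $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. Write $\varphi(E)=\int w(t)e^{iEt}dt$, so that $w$ is a Schwartz function with $\int w=1$. For $0<\epsilon\le1$ define
$$\hat O=\int w(t)\,O(\epsilon t)\,dt,\qquad\tilde O=e^{\beta H/2}\hat Oe^{-\beta H/2}.$$
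In the energy basis, $\tilde O=\int\tilde w(t)O(\epsilon t)dt$, where $\tilde w$ is the kernel of $\varphi(E)e^{\beta E/2\epsilon}$. This function is supported in $[-1,1]$, and its derivatives of order at most $p$ are bounded by $C_pe^{\beta/\epsilon}$. Hence $|\tilde w(t)|\le C_pe^{\beta/\epsilon}(1+|t|)^{-p}$. By Eq. (8), both $\hat O$ and $e^{-\beta/\epsilon}\tilde O$ are localized at $\tau$, uniformly in $\beta$ and $\epsilon$.

The operator $\dot O=i[H,O]$ has bounded norm and bounded support size. Equations (8) and (A.1) give $\|\partial(\dot O(t))\|\le C(1+|t|)^{D+1}$. Since $O(\epsilon t)-O=\int_0^{\epsilon t}\dot O(t')dt'$, we obtain $\|\partial\hat O-\partial O\|\le C\epsilon$. Also $\|\partial O\|\le C$. By (c) we can therefore fix $\epsilon$, independently of $\beta$, so that
$$K:=\mathbb E[(\partial\hat O)^\dagger\partial\hat O]+M\ge\frac1{2C_0}.$$
The operator $K$ is intensive.

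**Step 3: two exact eigenvectors.** Regard matrices as vectors in $\bigotimes_x\mathrm{End}(\mathbb C^d)$, with the Hilbert–Schmidt inner product. Left and right multiplication, $\mathsf L(X)$ and $\mathsf R(X)$, have the same support and norm as $X$. Step 1 thus applies on this space as well.

Let $\Psi=\sqrt\sigma\propto Pe^{-\beta H/2}$. Since $\hat O$ commutes with $P$, we have $\hat O\Psi=\Psi\tilde O$. The operator $\mathsf a=\mathsf L(U\hat OU^\dagger)-\mathsf R(\tilde O)$ therefore satisfies
$$\mathsf a(U\Psi)=0,\qquad\mathsf a\Psi=\delta\,(\partial\hat O)\Psi.$$
Define
$$\mathsf b=\mathsf L(K)^{-1}\,\mathbb E\big[\mathsf L(\partial\hat O)^\dagger\,e^{-\beta/\epsilon}\mathsf a\big].$$
Using $M\Psi=0$,
$$\mathsf b(U\Psi)=0,\qquad\mathsf b\Psi=e^{-\beta/\epsilon}\delta\,\Psi.\tag{A.3}$$

**Step 4: commutators.** The mean in the definition of $\mathsf b$ is intensive, and $\|\mathsf L(K)^{-1}\|\le2C_0$. Consider finite sums of products of intensive operators and copies of $\mathsf L(K)^{-1}$. This class contains $\mathsf b$ and $\mathsf b^\dagger$. It is closed under $n[\cdot,\cdot]$, by Step 1, the Leibniz rule and the identity
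$$[X,\mathsf L(K)^{-1}]=-\mathsf L(K)^{-1}[X,\mathsf L(K)]\mathsf L(K)^{-1}.$$
Consequently, every iterated commutator of $j$ letters from $\{\mathsf b,\mathsf b^\dagger\}$ has norm at most $C_jn^{1-j}$. We call it a bracket of length $j$.

**Step 5: normal ordering.** Let $\Psi'=U\Psi$. We claim that every product of $p$ brackets of total length $2m$ has expectation $O_m(n^{-m})$ in $\Psi'$. We use induction on $p$.

If all the lengths are at least two, then $p\le m$ and the norm of the product is at most $Cn^{p-2m}\le Cn^{-m}$. This includes the case $p=1$. Otherwise some factor is $\mathsf b$ or $\mathsf b^\dagger$. Move $\mathsf b$ to the far right, or $\mathsf b^\dagger$ to the far left, where it gives zero by Eq. (A.3). Each exchange produces a product of $p-1$ brackets with the same total length. This proves the claim.

In particular, $\|(\mathsf b^\dagger)^m\Psi'\|^2\le C_mn^{-m}$. Equation (A.3) now gives
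$$(e^{-\beta/\epsilon}\delta)^m|\operatorname{Tr}\sigma U|=|\langle\Psi',\mathsf b^m\Psi\rangle|\le\|(\mathsf b^\dagger)^m\Psi'\|\le C_mn^{-m/2}.$$
This is the assertion with $\Gamma=2/\epsilon$. ∎

## B Invariant operators that detect a subsystem rotation

For a set $z$ of $k$ sites, let $\Pi_z$ project onto the singlets of those sites. Write $\Pi_k$ for the same projector on $(\mathbb C^d)^{\otimes k}$.

**Lemma B.1 (density of few-site singlets).** There are a multiple $k$ of $2d$ and constants $c_0>0$ and $N_0$, depending only on $G$ and $u$, such that for $N\ge N_0$
$$\mathbb E\,\Pi_z+\mathcal C_\Lambda/N^2\ge c_0,$$
where $z$ is a uniformly random $k$-subset of $\Lambda$.

*Proof.* Let $\mathcal N$ be the compact set of one-site states $\sigma$ with $\operatorname{Tr}\sigma T(\theta)=0$ for all $\theta$. For $\sigma\in\mathcal N$, apply the Kempf–Ness theorem to the vector $\sqrt\sigma$, with $G$ acting by left multiplication. It gives a $k\ge1$ for which $(\sqrt\sigma)^{\otimes k}$ has a nonzero invariant component. This means $\operatorname{Tr}\Pi_k\sigma^{\otimes k}>0$.

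This condition is open in $\sigma$. It passes to multiples of $k$, because $\Pi_{kl}\ge\Pi_k^{\otimes l}$. By compactness, a single $k\in2d\,\mathbb N$ works on all of $\mathcal N$. The continuous function
$$\sigma\mapsto\operatorname{Tr}\Pi_k\sigma^{\otimes k}+\sum_a[\operatorname{Tr}\sigma T(\theta_a)]^2$$
then has a positive minimum $2c_0$ over all one-site states.

The operator in the lemma commutes with permutations, so its smallest eigenvalue is its expectation in some permutation-invariant state. By the de Finetti theorem, this expectation is at least $2c_0-C/N$. ∎

**Proof of Proposition 4.** The bound is trivial if $N<N_0$ or $\delta(g)=0$. Otherwise we apply Lemma A.1 with
$$P=P_0,\qquad U=U_A(g),\qquad\delta=\delta(g),\qquad M=\mathcal C_\Lambda/N^2.$$
Condition (a) holds because
$$\min_{|\zeta|=1}\|u(g)-\zeta\|_{\rm HS}^2=2(d-|\operatorname{Tr}u(g)|)\le2d\,\delta^2.$$
The operator $M$ annihilates singlets. It is the mean of $\sum_aT_x(\theta_a)T_y(\theta_a)$ over independent uniform sites $x,y$, and this random operator is spread.

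To construct $O$, draw $x\in A$, $y\in B$ and a $k$-subset $z\subset\Lambda$ uniformly and independently. Put $\tau=z\cup\{x,y\}$. Each site lies in $\tau$ with probability at most $(k+1)/n$. Choose a $k$-subset $z'\subset\tau$ containing $x$ and $y$, and a permutation $\pi$ of the sites of $\tau$ that takes $z$ to $z'$.

On $z'$, let $|\Omega\rangle$ be a product of totally antisymmetric $d$-site unit vectors, with $x$ and $y$ in different factors. It is a singlet because $\det u=1$, and its marginal on $\{x,y\}$ is maximally mixed. Let $e_1,\dots,e_s$ be an orthonormal basis of the singlets on $z'$, and let $F$ swap $x$ and $y$. Define
$$W_i=|\Omega\rangle\langle e_i|\,\pi,\qquad\text{so that}\qquad\sum_iW_i^\dagger W_i=\Pi_z.$$
Let $O$ be uniform among the $2s$ operators $W_i$ and $FW_i$. These are invariant contractions supported on $\tau$, so (b) holds.

We have $\partial F=F(u_yu_x^\dagger-1)/\delta$, where $u_x$ and $u_y$ here denote $u(g)$ acting on $x$ and on $y$. The maximally mixed marginal gives $\|(u_yu_x^\dagger-1)\Omega\|^2=2\delta^2$. Thus
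$$\|(\partial F)W_i\psi\|^2=2\|W_i\psi\|^2$$
for every vector $\psi$. Combining this with the product rule
$$\partial(FW_i)=UFU^\dagger\,\partial W_i+(\partial F)W_i$$
gives
$$\|\partial(FW_i)\psi\|^2+\|(\partial W_i)\psi\|^2\ge\|W_i\psi\|^2.$$
Summing over $i$ and averaging yields $\mathbb E[(\partial O)^\dagger\partial O]\ge\mathbb E\,\Pi_z/2s$. Lemma B.1 now gives (c). ∎

We also need the unconstrained version.

**Lemma B.2.** Suppose that $U=\bigotimes_xu_x$ has $u_x=u(g)$ on at least half of the sites, and that every $u_x$ is within $C_0\delta(g)$ of a phase. Then
$$|\omega(U)|\le C_m\big(Ne^{-\Gamma\beta}\delta(g)^2\big)^{-m/2},$$
with constants that may depend on $C_0$.

*Proof.* Use Lemma A.1 with $P=1$, $M=0$ and $n=N$. Let $O$ be a uniformly random generalized Pauli unitary on a uniformly random site where $u_x=u(g)$. With $t=\operatorname{Tr}u(g)/d$, averaging over the Pauli label gives
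$$\delta^2\,\mathbb E[(\partial O)^\dagger\partial O]=2-\bar t\,u_x-t\,u_x^\dagger\ge2-2|t|\ge\delta^2.$$
This is (c). ∎

## C Character estimates and the universal lower bound

Let $\mathcal Z$ be the subgroup on which $u$ is scalar, which is the zero set of $\delta$. For $z\in\mathcal Z$,
$$\delta(ze^\theta)^2=\operatorname{Tr}T(\theta)^2/d+O(|\theta|^3).$$
Thus $\mathcal Z$ is finite and $\delta(g)\asymp\operatorname{dist}(g,\mathcal Z)$. Integrating the smaller of $1$ and the bound (5) with $m=\nu+1$ gives $\int|f|\le Cn_\beta^{-\nu/2}$. By Eq. (4),
$$p_\lambda\le Cd_\lambda^2\,n_\beta^{-\nu/2}.\tag{C.1}$$

The exponent in the next lemma is due to Larsen and Lubotzky [23]. We include a proof because we need the bound without logarithmic factors.

**Lemma C.1.** At most $CK^{r/\kappa}$ irreducible representations have $d_\lambda\le K$.

*Proof.* Let $l_1,\dots,l_r\ge1$ be the Dynkin labels of $\lambda+\lambda_0$. At the cost of a factor $r!$, number the simple roots so that $l_1\le\dots\le l_r$. Let $\kappa_i$ count the positive roots supported on the first $i$ simple roots, with $\kappa_0=0$. Weyl's formula gives
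$$d_\lambda\ge c\prod_il_i^{\kappa_i-\kappa_{i-1}}.$$

An irreducible root system of rank $r'$ has $r'h'/2$ positive roots, where $h'-1$ is the height of its highest root. Every component of a proper subdiagram has a strictly smaller $h'$ than the full diagram. Hence $\kappa_i/i<\kappa/r$ for $0<i<r$.

Write $\lfloor\log_2l_i\rfloor=t_0+\dots+t_{i-1}$ with integers $t_i\ge0$. Given $t_0,\dots,t_{r-1}$, there are at most $2^{\sum_it_i(r-i)}$ weights, and each satisfies $d_\lambda\ge c\,2^{\sum_it_i(\kappa-\kappa_i)}$. Summing over $t_0$ subject to $d_\lambda\le K$ bounds the count by
$$CK^{r/\kappa}\sum_{t_1,\dots,t_{r-1}\ge0}\ \prod_{i=1}^{r-1}2^{-t_i(i-r\kappa_i/\kappa)}.$$
These geometric series converge. ∎

**Proof of Theorem 1.** Equation (C.1) and Lemma C.1 give
$$\Pr(d_\lambda\le K)\le CK^{2+r/\kappa}n_\beta^{-\nu/2}.$$
Since $\frac\kappa2(2+r/\kappa)=\nu/2$, the choice $K=xn_\beta^{\kappa/2}$ gives Eq. (2). Therefore
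$$\mathbb E\Big[\ln\frac{n_\beta^{\kappa/2}}{d_\lambda}\Big]\le\int_0^\infty\Pr\big(d_\lambda\le e^{-t}n_\beta^{\kappa/2}\big)\,dt\le C,$$
which is Eq. (1). ∎

## D Gaussian fluctuations under clustering

From now on $\beta$ is fixed and Eq. (9) is assumed. The first lemma follows Bernstein's block method.

**Lemma D.1.** Let $Q=\sum_{x\in S}q_x$, with $q_x=T_x(\vartheta_x)$, $|\vartheta_x|\le L$ and $L\ge1$. With $a=1/(32D)$,
$$\omega(Q^{2p})\le C_pL^{2p}|S|^p,\qquad\big|\omega(e^{iQ/\sqrt N})-e^{-\omega(Q^2)/2N}\big|\le CL^3N^{-a}.$$

*Proof.* The $q_x$ commute. They have mean zero, because $\mathfrak g$ has no nonzero invariant linear form.

For a $2p$-tuple of sites, let $\ell$ be the largest distance from one entry to the set of the others. By Eq. (9) and the vanishing means, the corresponding term of $\omega(Q^{2p})$ is $L^{2p}$ times a quantity decaying faster than any power of $\ell$. The entries form at most $p$ clusters at scale $\ell$, so there are at most $C|S|^p(1+\ell)^{2pD}$ such tuples. Summing over $\ell$ proves the moment bound.

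For the second bound, put $\ell=\lceil N^{1/(16D)}\rceil$. Tile space by cubes of side $\ell^2$, separated by corridors of width $\ell$. Some translate of the tiling has at most $DN/\ell$ sites of $\Lambda$ in corridors. By the moment bound, deleting these sites changes both terms by $O(L^2\ell^{-1/2})$.

By Eq. (9), the remaining expectation factorizes over cubes and the variance is additive, up to errors $L^2$ times an arbitrary negative power of $N$. For a cube with $k_c\le\ell^{2D}$ sites and charge $Q_c$, Taylor expansion gives
$$\omega(e^{iQ_c/\sqrt N})=e^{-\omega(Q_c^2)/2N}+O(L^3k_c^3N^{-3/2}).$$
These errors sum to $O(L^3\ell^{4D}N^{-1/2})=O(L^3N^{-1/4})$. ∎

**Lemma D.2.** There is $a'>0$ such that, for large $N$ and uniformly for $\theta$ in any fixed bounded set,
$$\omega(P_0)\ge cN^{-\nu/2},\qquad f(e^{\theta/\sqrt N})=e^{-v|\theta|^2/2N}+O(N^{-a'}).$$

*Proof.* By invariance and simplicity,
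$$\operatorname{Re}\omega\big(Q_S(\theta)Q_{S'}(\theta')\big)=v_{SS'}\langle\theta,\theta'\rangle.$$
Lemma D.1 gives $|v_{SS'}|\le CN$. By Lemma B.2, there is a fixed $\theta$ with $|\omega(U_\Lambda(e^{\theta/\sqrt N}))|\le1/4$ for all large $N$. Comparison with Lemma D.1 shows that $v_{\Lambda\Lambda}\ge cN$.

Define
$$I(\theta)=\omega\big(U_A(e^{\theta/\sqrt N})P_0\big)=\int_G\omega\big(U_A(e^{\theta/\sqrt N}g)\,U_B(g)\big)\,dg.$$
Then $\omega(P_0)=I(0)$ and $f(e^{\theta/\sqrt N})=I(\theta)/I(0)$. For $z\in\mathcal Z$, the scalar $U_\Lambda(z)$ equals one because a singlet exists. The integrand is therefore invariant under $g\mapsto gz$.

Put $a'=a/(2\nu+6)$ and $L=N^{a'}$. Where $\operatorname{dist}(g,\mathcal Z)>L/\sqrt N$, Lemma B.2 applies, since $|B|\ge N/2$ and $\delta(g)\ge cN^{-1/2}$. With $m=\nu+1$, this region contributes $O(N^{-\nu/2}/L)$.

Near the identity, write $g=e^{\theta'/\sqrt N}$ with $|\theta'|\le L$. The Haar density is constant up to a factor $1+O(L^2/N)$. Also $e^{\theta/\sqrt N}g=e^{\theta''/\sqrt N}$ with $\theta''=\theta+\theta'+O(L^2/\sqrt N)$. By Lemma D.1, the integrand is
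$$\exp\Big[-\frac{v|\theta|^2+v_{\Lambda\Lambda}\,\big|\theta'+(v_{A\Lambda}/v_{\Lambda\Lambda})\theta\big|^2}{2N}\Big]+O(L^3N^{-a}).$$
Integrating over $\theta'$, and using $L^{\nu+3}N^{-a}=N^{-a/2}$, gives
$$I(\theta)=c_1N^{-\nu/2}\Big[(N/v_{\Lambda\Lambda})^{\nu/2}e^{-v|\theta|^2/2N}+O(N^{-a'})\Big],$$
where $c_1>0$ depends only on $G$ and $u$. Both claims follow. ∎

## E Upper bound for chains

**Proof of Theorem 2.** For bounded $N$ there is nothing to prove, so assume that $N$ is large.

Write $\eta=1+\sum_{\ell\ge0}(\eta_{\ell+1}-\eta_\ell)$, with $\eta_0=1$. Expand the $\ell$th difference in the at most $d^{4(\ell+1)}$ generalized Pauli strings on its support. Each coefficient is bounded by the norm of that difference. By Eq. (10), $\eta$ is a linear combination of product unitaries whose coefficients have bounded absolute sum. The norm $\|\cdot\|_*$ is invariant under product unitaries, so
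$$\|\eta\psi\|_*\le C\|\psi\|_*\quad\text{for every vector }\psi.\tag{E.1}$$

Let $\omega_A$ and $\omega_B$ be the unconstrained Gibbs states of $H_A$ and $H_B$. Write $q^A_\lambda$ and $q^B_\lambda$ for their representation probabilities, and $\sigma_\lambda^A$ and $\sigma_\lambda^B$ for their normalized states on the multiplicity spaces. As in Ref. [7], Schur's lemma gives
$$P_0(\omega_A\otimes\omega_B)=\bigoplus_\lambda\frac{q^A_\lambda q^B_{\bar\lambda}}{d_\lambda^2}\,|\Phi_\lambda\rangle\langle\Phi_\lambda|\otimes\sigma^A_\lambda\otimes\sigma^B_{\bar\lambda}.\tag{E.2}$$
Since $\eta$ commutes with $P_0$,
$$\rho=\frac{\zeta}{\omega(P_0)}\,\eta\,P_0(\omega_A\otimes\omega_B)\,\eta^\dagger,\qquad\zeta=\frac{\operatorname{Tr}e^{-\beta(H_A+H_B)}}{\operatorname{Tr}e^{-\beta H}}\le e^{\beta\|H-H_A-H_B\|}\le C.$$

Lemma B.2 on the chain $B$, with the argument leading to Eq. (C.1), gives $q^B_{\bar\lambda}\le Cd_\lambda^2N^{-\nu/2}$. Lemma D.2 gives $\omega(P_0)\ge cN^{-\nu/2}$. Diagonalizing the multiplicity states in Eq. (E.2) produces unit vectors with $\|\psi\|_*^2=d_\lambda$. Applying Eq. (E.1) to them, we obtain
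$$\rho=\sum_i|\phi_i\rangle\langle\phi_i|,\qquad\sum_i\|\phi_i\|_*^2\le C\sum_\lambda q^A_\lambda d_\lambda.$$

By Weyl's formula, $\sum_\lambda q_\lambda^Ad_\lambda^2\le C\,\omega_A(1+\mathcal C_A^\kappa)$. The operator $\mathcal C_A^\kappa$ is a sum of $\nu^\kappa$ products of $2\kappa$ charges, and each charge commutes with $\omega_A$. Hölder's inequality for traces bounds the expectation of each product by $\max_a\omega_A(Q_A(\theta_a)^{2\kappa})$. This is at most $Cn^\kappa$ by Lemma D.1 on the chain $A$. Cauchy–Schwarz now gives $\sum_\lambda q^A_\lambda d_\lambda\le Cn^{\kappa/2}$, proving Eq. (6).

The partial transpose of $|\phi\rangle\langle\phi|$ has trace norm $\|\phi\|_*^2$. The entanglement entropy of a unit vector is at most its Rényi-$\frac12$ entropy, which is $\log_2\|\phi\|_*^2$. The triangle inequality and concavity of the logarithm therefore give
$$E_{\rm N},\ E_{\rm F}\le\log_2\sum_i\|\phi_i\|_*^2\le\frac\kappa2\log_2n+C.$$
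Theorem 1 and the inequalities of Section 4.1 complete the proof. ∎

## F The constant term

**Proof of Theorem 3.** Since $n\asymp N$, Proposition 4 gives a fixed $\theta$ with $|f(e^{\theta/\sqrt N})|\le1/4$ for all large $N$. Lemma D.2 then gives $v\ge cN$, and Lemma D.1 gives $v\le CN$.

Draw $\lambda$ from $p_\lambda$ and, independently, $g$ from Haar measure. Put $\Xi=\mathrm{Ad}_g(\lambda+\lambda_0)/\sqrt v$. Equation (11) and Lemma D.2 give, for bounded $\theta$,
$$d_\lambda=v^{\kappa/2}\mathcal W(\Xi),\qquad\mathbb E\,e^{i\langle\Xi,\theta\rangle}=e^{-|\theta|^2/2}+O(N^{-a'}).$$
Thus $\Xi$ converges in law to a standard Gaussian vector $\xi\in\mathfrak g$, for which $\mathcal W(\xi)>0$ almost surely.

It remains to pass to the mean of the logarithm. The negative part of $\log\mathcal W(\Xi)$ is uniformly integrable by Eq. (2). For the positive part, apply to each component of $\Xi$ the truncation inequality
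$$\Pr(|X|>2/t)\le\frac1t\int_{-t}^t\big(1-\mathbb Ee^{isX}\big)\,ds.$$
This gives $\Pr(|\Xi|>x)\le C(x^{-2}+N^{-a'})$ for $x\ge1$. Since $|\Xi|\le C\sqrt N$ always,
$$\mathbb E(\ln|\Xi|-\ln x)_+\le C(x^{-2}+N^{-a'}\ln N).$$
Together with $\mathcal W(\Xi)\le C|\Xi|^\kappa$, this controls the positive part. Equation (3) follows, with
$$c_G=\mathbb E\log_2\mathcal W(\xi).\tag{F.1}$$

For $SU(2)$, $\mathcal W(\xi)=2|\xi|$, and a standard Gaussian vector in three dimensions has $\mathbb E\ln|\xi|=1-\frac\gamma2-\frac12\ln2$. Hence $c_G=\frac12+\frac{1-\gamma/2}{\ln2}$. ∎
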